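\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{validrule}{Rule}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\imprho}{\stackrel{\rho}{\Rightarrow}}
\newcommand{\notrho}{\mathord{\stackrel{\rho}{\neg}}}
\newcommand{\turnrho}{\vdash_{\rho}}
\newcommand{\nturnrho}{\nvdash_{\rho}}
\newcommand{\truesent}{{\mathcal{T}}}
\newcommand{\falsesent}{{\mathcal{F}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\proverho}{\textup{\textsc{prove}}_\rho}
\newcommand{\deduce}{\textup{\textsc{deduce}}}

\begin{document}

\title{Stability, Paradox, and the L\"ob Rule}
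\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Algorithmic logic is a type-free logic whose statements concern the
outputs of algorithms and whose rules of inference are themselves
algorithms. Aitken and Barrett proved that eleven such rules form a
stable base, and that fourteen traditional rules, \emph{modus ponens}
among them, belong to no stable base. We give a short proof of both
parts. The first is a descent on single applications of rules. The
second rests on the observation that L\"ob's principle, placed in a
library that generates the true statements, makes itself valid. This
replaces the Curry constructions of the original proof. Over any stable
base it yields one valid library in which all fourteen laws fail.
\end{abstract}
\maketitle


\section{Introduction}\label{s1}

A logic that can speak freely about its own deductions has to give up
some familiar rules of inference. The \emph{algorithmic logic} of Aitken
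and Barrett is a setting in which one can prove which rules these are.
Its conditional says that one statement can be deduced from another by a
given library of rules. Adding a rule to the library therefore changes
the meaning of the conditional, and may spoil rules that were valid
before. A collection of rules is \emph{stable} if it stays valid in
every library whose other rules are valid.

Aitken and Barrett first examined the Curry paradox in this setting
in~\cite{ab04}. The main result of their second paper~\cite{ab07} has a
positive and a negative part: eleven specified rules form a stable base
(Theorem~13.2 there), while each of fourteen traditional laws fails in
some valid library over any given stable base (Section~14 there). The
present paper proves both parts from the definitions, as
Theorems~\ref{stable} and~\ref{paradox}.

The original proof of the negative part constructs three self-applying
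algorithms and passes through a number of extensions of the base, chosen
to suit the law in question. Our strategy is to exploit the dependence
of the conditional on the library. A rule which concludes that something
is provable can supply the very proof that makes its conclusion true.
L\"ob's principle is such a rule, so it can be added to any stable base
with no fixed point construction. Thirteen of the laws are then refuted
by substituting $\truesent$, $\falsesent$, and the negation of
$\truesent$ for their variables. For the fourteenth, a De Morgan law, we
keep the diagonal argument of \cite[Theorem~14.12]{ab07}.

For the positive part we keep the idea of a counterexample of least
runtime from \cite[Theorem~9.5]{ab07}, but apply it to single
applications of rules instead of to conditionals. This removes the step
of coding an invalid inference as a conditional, and lets one
observation serve for both soundness and stability.

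L\"ob's principle comes from~\cite{lob55}. The form used here is the
characteristic rule of Visser's formal propositional
logic~\cite{visser81}, and Ruitenburg~\cite{ruitenburg93} derives it
from the Curry argument in a type-free set theory. The deduction in
Proposition~\ref{lob} is the familiar passage from L\"ob's axiom to
L\"ob's theorem in provability logic.\footnote{See \cite{boolos93} for
background. A recent proof of L\"ob's principle for
$\Sigma_1$-statements, by means of a fixed point, is
\cite[Theorem~46]{sterlingye26}.} What we add is the observation that in
algorithmic logic this deduction also proves the \emph{validity} of the
axiom, and that the paradoxical rules can be obtained from it.


\section{Algorithmic Logic}\label{s2}

We use the framework of~\cite{ab07}. The \emph{data} include natural
numbers, recursive algorithms, and finite lists of data. Each datum has
a \emph{size}, and finitely many data have any given size. An algorithm
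together with an input is a \emph{process}. A halting process has a
positive integer \emph{runtime}, which exceeds that of every subprocess
it runs to completion.

An \emph{algorithmic statement}, or simply a \emph{statement}, is a list
$[\alpha,u,v]$ with $\alpha$ an algorithm. Its process is $\alpha$ with
input~$u$. The statement is \emph{true} if this process halts with
output~$v$, and \emph{false} otherwise. It is \emph{directly false} if
the process halts with some other output. A true statement is
\emph{$m$-true} if its size and the runtime of its process are both at
most~$m$; this condition is decidable. The statements $\truesent$ and
$\falsesent$ say that the identity algorithm sends $0$ to $0$ and $0$
to~$1$, respectively.

From statements $A$ and $B$ one forms statements $A\wedge B$, $A\vee B$,
and $-A$ by passing them to fixed algorithms. These connectives have the
following truth conditions.
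$$
\begin{array}{c|l|l}
 & \text{true exactly when} & \text{directly false exactly when}\\
\hline
A\wedge B & \text{both are true} & \text{at least one is directly false}\\
A\vee B & \text{at least one is true} & \text{both are directly false}\\
-A & \text{$A$ is directly false} & \text{$A$ is true}
\end{array}
$$


\section{Deduction}\label{s3}

\begin{definition}
An \emph{algorithmic sequence} is an algorithm $\rho$ with an output
$\rho_k$ for each positive integer~$k$. A \emph{rule} is an algorithm
that halts on every input $[H,\rho,m]$ made up of a list $H$ of
statements, an algorithmic sequence~$\rho$, and a positive integer~$m$.
Its output is $H$, possibly with further statements appended. Rules are
required to be \emph{monotone}: enlarging $m$ or the set of items of $H$
does not remove any item from the output. A \emph{library} is an
algorithmic sequence of rules.
\end{definition}

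\begin{definition}
Let $\rho$ be a library. A \emph{$\rho$-call} is a process consisting of
a rule $\rho_k$ and an input $[H,\rho,m]$; the items of $H$ are its
\emph{hypotheses}. The call is \emph{faulty} if its hypotheses are true
but its output contains a false statement. A rule of $\rho$ is
\emph{$\rho$-valid} if none of its $\rho$-calls is faulty, and $\rho$ is
\emph{valid} if all its rules are $\rho$-valid.
\end{definition}

\begin{definition}
Fix a recursive bijection $f\colon\bN_+\to\bN_+\times\bN_+$. On input
$[\Gamma,\rho,B]$ the algorithm $\deduce$ sets $H_0=\Gamma$, and obtains
$H_i$ by running $\rho_k$ on $[H_{i-1},\rho,m]$, where $f(i)=(k,m)$. It
halts with output $1$ as soon as $B$ appears. We write
$\Gamma\turnrho B$ for the statement $[\deduce,[\Gamma,\rho,B],1]$, and
$\Gamma\nturnrho B$ to say that this statement is false. The
conditional, negation, and provability predicate are abbreviations:
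\begin{align*}
A\imprho B \quad&\text{is}\quad [A]\turnrho B,\\
\notrho A \quad&\text{is}\quad A\imprho\falsesent,\\
\proverho(A) \quad&\text{is}\quad \truesent\imprho A.
\end{align*}
\end{definition}

Fix a library~$\rho$, and let $\overline{\Gamma}$ be the set of all $B$
such that $\Gamma\turnrho B$. We omit the brackets around lists of
hypotheses. Call a set of statements \emph{closed} if, whenever it
contains the hypotheses of a $\rho$-call, it contains every item of the
output.

\begin{lemma}\label{closure}
The set $\overline{\Gamma}$ is the least closed set containing the items
of~$\Gamma$. In particular, if the items of $\Delta$ are in
$\overline{\Gamma}$ and $\Delta\turnrho B$, then
$B\in\overline{\Gamma}$.
\end{lemma}

\begin{proof}
The set $\overline{\Gamma}$ is the union of the increasing lists
$H_0,H_1,\ldots$, continued indefinitely. By induction it lies in every
closed set containing~$\Gamma$. Now consider a call of $\rho_k$ on
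$[H,\rho,m]$ with hypotheses in~$\overline{\Gamma}$. Infinitely many $i$
have $f(i)=(k,m')$ with $m'\ge m$. Choose one so large that the
hypotheses are on~$H_{i-1}$. By monotonicity, every item of the output
is on~$H_i$.
\end{proof}

\begin{lemma}[Soundness]\label{sound}
Suppose $\Gamma\turnrho B$, where the items of $\Gamma$ are true and $B$
is false. Then the process of $\Gamma\turnrho B$ runs a faulty
$\rho$-call as a subprocess. So a valid library deduces only true
statements from true statements.
\end{lemma}

\begin{proof}
Take the call that produces the first $H_i$ with a false item.
\end{proof}


\section{Stable Base}\label{s4}

\begin{definition}
A \emph{base} is a set $\cB$ of rules that is finite or is the set of
rules of some library. A \emph{$\cB$-library} is a library whose rules
include those of~$\cB$. The base is \emph{stable} if a $\cB$-library
$\rho$ is valid whenever its rules outside $\cB$ are $\rho$-valid.
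\end{definition}

The base $\cB_0$ consists of the following eleven rules, named and
numbered as in~\cite{ab07}.
{\allowdisplaybreaks
\begin{alignat*}{2}
&\text{1. Transitivity}
 && \frac{A\imprho B\qquad B\imprho C}{A\imprho C}\\[4pt]
&\text{2. Universal}
 && \frac{\emptyset}{\;A\;}\qquad\text{for $m$-true $A$}\\[4pt]
&\text{3. Meta-Universal}
 && \frac{B}{A\imprho B}\\[4pt]
&\text{4. Conjunction}
 && \frac{A\qquad B}{A\wedge B}\qquad\frac{A\wedge B}{A}
    \qquad\frac{A\wedge B}{B}\\[4pt]
&\text{5. Meta-Conjunction}
 && \frac{A\imprho B\qquad A\imprho C}{A\imprho B\wedge C}\\[4pt]
&\text{6. Disjunction Introduction}\quad
 && \frac{A}{A\vee B}\qquad\frac{B}{A\vee B}\\[4pt]
&\text{7. Disjunction Elimination}
 && \frac{G\wedge A\imprho C\quad G\wedge B\imprho C\quad G\quad A\vee B}{C}\\[4pt]
&\text{8. Meta-Disjunction}
 && \frac{G\wedge A\imprho C\qquad G\wedge B\imprho C}
         {G\wedge(A\vee B)\imprho C}\\[4pt]
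&\text{9. Elimination of Case}
 && \frac{A\vee B\qquad {-A}}{B}\\[4pt]
&\text{10. Double Negation}
 && \frac{A}{{-}{-}A}\qquad\text{and its converse}\\[4pt]
&\text{11. Strong De Morgan}
 && \frac{-(A\vee B)}{{-A}\wedge{-B}}\quad
    \frac{-(A\wedge B)}{{-A}\vee{-B}}\quad\text{and their converses}
\end{alignat*}
}%
Given $[H,\rho,m]$, each rule appends the conclusion of every instance
of its diagrams whose premises are on~$H$, with two restrictions.
Rules~3 and~6 append only statements of size at most~$m$. Rule~7 runs
the processes of its first two premises as subprocesses, and appends $C$
only after finding that both are true with runtime less than~$m$.

Note that if $\rho$ contains Rule~2, then every $\overline{\Gamma}$
contains all true statements.

\begin{proposition}\label{routine}
Rules 1, 2, 4, 6, 9, 10, and 11 are $\rho$-valid in any library $\rho$
in which they occur. Rules 3, 5, and 8 are $\rho$-valid in any
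$\cB_0$-library~$\rho$.
\end{proposition}

\begin{proof}
Rule~1 is $\rho$-valid by Lemma~\ref{closure}, Rule~2 by its definition,
and Rules 4, 6, 9, 10, and 11 by the truth conditions of
Section~\ref{s2}.

For the other three rules, suppose the premises are true. For Rule~3, we
have $B\in\overline{A}$ by Rule~2. For Rule~5, we have
$B,C\in\overline{A}$, so $B\wedge C\in\overline{A}$ by Rule~4. For
Rule~8, the set $\overline{G\wedge(A\vee B)}$ contains both premises by
Rule~2, contains $G$ and $A\vee B$ by Rule~4, and so contains $C$ by
Rule~7 with $m$ large.
\end{proof}

\begin{theorem}\label{stable}
The base $\cB_0$ is stable.
\end{theorem}

\begin{proof}
Let $\rho$ be a $\cB_0$-library whose rules outside $\cB_0$ are
$\rho$-valid. If $\rho$ is not valid, choose a faulty $\rho$-call of
least runtime. By Proposition~\ref{routine} it is a call of Rule~7,
which appends a false $C$ from four true premises. One of $G\wedge A$
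and $G\wedge B$ is true, and the call has run a deduction of $C$ from
each. By Lemma~\ref{sound}, one of these deductions runs a faulty
$\rho$-call. That call has smaller runtime, a contradiction.
\end{proof}


\section{L\"ob Rule}\label{s5}

One further rule is needed for the negative part.

\setcounter{validrule}{11}
\begin{validrule}
The \emph{L\"ob Rule} has the diagram
$$
\frac{\proverho(A)\imprho A}{\proverho(A)}\,.
$$
Given $[H,\rho,m]$, it appends $\proverho(A)$ for each item of $H$ of
the form $\proverho(A)\imprho A$. This algorithm halts and is monotone.
\end{validrule}

\begin{proposition}\label{lob}
Let $\rho$ be any library containing the Universal and L\"ob Rules. If
$\proverho(A)\turnrho A$, then $\proverho(A)$ is true. In other words,
the L\"ob Rule is $\rho$-valid.
\end{proposition}

\begin{proof}
The statement $\proverho(A)\imprho A$ is true, so it is in
$\overline{\truesent}$ by the Universal Rule. By the L\"ob Rule,
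$\proverho(A)$ is in~$\overline{\truesent}$. Since
$\proverho(A)\turnrho A$, Lemma~\ref{closure} puts $A$
in~$\overline{\truesent}$. This is what $\proverho(A)$ asserts.
\end{proof}

\begin{remark}
The argument is not circular. It uses the presence of the L\"ob Rule in
$\rho$ to exhibit a deduction, and $\proverho(A)$ claims only that a
deduction exists. No rule of $\rho$ is assumed to be valid.
\end{remark}

Let $\cL$ be the base consisting of Rules 1, 2, 4, 6, 9, and~12.

\begin{corollary}\label{extend}
Every stable base $\cB$ has a valid $\cB$-library that is also an
$\cL$-library.
\end{corollary}

\begin{proof}
Let $\rho$ list the six rules of $\cL$ and then the rules of~$\cB$, with
repetitions if $\cB$ is finite. The six are $\rho$-valid by
Propositions~\ref{routine} and~\ref{lob}. Since $\cB$ is stable, $\rho$
is valid.
\end{proof}


\section{Paradoxical Rules}\label{s6}

Here are the fourteen diagrams of \cite[Section~14]{ab07}, written as
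laws.
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{ll@{\quad}ll}
P_1: & A,\ \notrho A\turnrho\falsesent &
P_8: & {}\turnrho A\vee\notrho A\\
P_2: & A,\ \notrho A\turnrho B &
P_9: & {}\turnrho \notrho A\vee\notrho\notrho A\\
P_3: & A\imprho B,\ A\turnrho B &
P_{10}: & A\imprho B\turnrho\notrho A\vee B\\
P_4: & A\imprho C,\ B\imprho C,\ A\vee B\turnrho C &
P_{11}: & \notrho(A\wedge B)\turnrho\notrho A\vee\notrho B\\
P_5: & \notrho\notrho A\turnrho A &
P_{12}: & A\turnrho\notrho\notrho A\\
P_6: & A\vee B,\ \notrho A\turnrho B &
P_{13}: & \proverho(A)\turnrho A\\
P_7: & \notrho A\vee B,\ A\turnrho B
\end{array}
$$
$$
P_{14}:\quad \proverho(\proverho(A))\turnrho\proverho(A).
$$
A law \emph{fails} for $\rho$ if one of its instances is false. A rule
implementing a law appends the conclusion of any instance whose premises
are on~$H$, at least for large~$m$. So by Lemma~\ref{closure} a law
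cannot fail for a library containing such a rule.

\begin{theorem}\label{paradox}
All fourteen laws fail for every valid $\cL$-library~$\rho$.
Consequently, every stable base $\cB$ has a valid $\cB$-library for
which all fourteen fail, and no stable base contains a rule implementing
any of them.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Corollary~\ref{extend}.

Let $I$ be the statement $\truesent\imprho\falsesent$, which is both
$\proverho(\falsesent)$ and $\notrho\truesent$. If $A$ is false, then
$\proverho(A)$ is false by soundness, so $\proverho(A)\nturnrho A$ by
Proposition~\ref{lob}. Applying this to $\falsesent$ and then to $I$
gives
$$
I\text{ is false},\qquad I\nturnrho\falsesent,\qquad
\proverho(I)\nturnrho I.
$$
The last of these is the failure of $P_{14}$ at $A=\falsesent$.

Next consider $\overline{I}$. It contains $I$ and all true statements,
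and it contains $I\vee\falsesent$ by Rule~6. It also contains every
negation $\notrho A$, by Rule~1 applied to the true statement
$A\imprho\truesent$ and to~$I$. So it contains the premises of each of
the following instances.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{law} & \text{substitution} & \text{premises}\\
\hline
P_1,\ P_2,\ P_3 & A=\truesent,\ B=\falsesent & \truesent\text{ and }I\\
P_4 & A=B=\truesent,\ C=\falsesent & I,\ I,\ \truesent\vee\truesent\\
P_5 & A=\falsesent & \notrho\notrho\falsesent\\
P_6 & A=\truesent,\ B=\falsesent & \truesent\vee\falsesent,\ I\\
P_7 & A=\truesent,\ B=\falsesent & I\vee\falsesent,\ \truesent\\
P_{13} & A=\falsesent & I
\end{array}
$$
Each has conclusion $\falsesent$, which is not in~$\overline{I}$. By
Lemma~\ref{closure} each is false.

Since $I\nturnrho\falsesent$, the statement $\notrho I$ is false, as
is~$I$. So the following instances have false conclusions and no false
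premises. By soundness each is false.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{law} & \text{substitution} & \text{premises} & \text{conclusion}\\
\hline
P_8 & A=I & \text{none} & I\vee\notrho I\\
P_9 & A=\truesent & \text{none} & I\vee\notrho I\\
P_{10} & A=B=I & I\imprho I & \notrho I\vee I\\
P_{12} & A=\truesent & \truesent & \notrho I
\end{array}
$$

Only $P_{11}$ remains.\footnote{This paragraph follows
\cite[Theorem~14.12]{ab07}. It is a form of Kleene's argument for
recursively inseparable sets~\cite{kleene50}.} Let $\delta$ be the
algorithm that, given an algorithm~$\alpha$, searches for the first $m$
at which $\notrho[\alpha,\alpha,1]$ or $\notrho{-}[\alpha,\alpha,1]$ is
$m$-true. If it finds one, it outputs $1$ when the former is $m$-true
and $0$ otherwise. Put $D=[\delta,\delta,1]$. On input~$\delta$, the
output $1$ would make $D$ and $\notrho D$ true, and the output $0$ would
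make $-D$ and $\notrho{-}D$ true. Soundness excludes both. So the search
never ends, and $\notrho D\vee\notrho{-}D$ is false. But
$\notrho(D\wedge{-D})$ is true, since Rules 4, 6, and~9 lead from
$D\wedge{-D}$ to $D$ and $-D$, then to $D\vee\falsesent$, then
to~$\falsesent$. By soundness, $P_{11}$ fails at $A=D$, $B=-D$.
\end{proof}

The supplementary claims in Corollaries~14.4 and~14.10 and
Proposition~14.13 of~\cite{ab07} hold for the same library.

\begin{corollary}\label{extra}
Let $\rho$ be a valid $\cL$-library, and let $I$ be $\notrho\truesent$.
\begin{list}{}{}
\item[(i)] $\Gamma\turnrho(A\imprho B)$ does not in general imply
$\Gamma,A\turnrho B$.
\item[(ii)] $\notrho\notrho A$ is false for every statement~$A$.
\item[(iii)] $I\vee\notrho I$ and $\notrho I\vee\notrho\notrho I$ are
both false.
\end{list}
\end{corollary}

\begin{proof}
$(i)$ We have $I\turnrho(\truesent\imprho\falsesent)$ but
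$I,\truesent\nturnrho\falsesent$.
$(ii)$ The set $\overline{I}$ contains $\notrho A$ but
not~$\falsesent$, so $\notrho A\nturnrho\falsesent$.
$(iii)$ Both $I$ and $\notrho I$ are false, and so is
$\notrho\notrho I$ by Part~$(ii)$.
\end{proof}


\section{Conclusion}\label{s7}

Rules 1 to 12 together form a stable base, by Theorem~\ref{stable} and
Proposition~\ref{lob}. This base contains~$\cL$. So in \emph{every}
valid library over it, all fourteen laws fail and every statement
$\notrho\notrho A$ is false. In \cite[Section~15]{ab07} conclusions of
this kind are announced for a different extension of~$\cB_0$, by rules
describing the structure of algorithms, and are deferred to the
sequel~\cite{ab08}. For these particular conclusions the L\"ob Rule is
enough.

The Curry sentence from which the original proof starts can be recovered
at the end of this one. In any $\cL$-library we have
$I\turnrho\notrho I$, since $\overline{I}$ contains every negation, and
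$\notrho I\turnrho I$, by the L\"ob Rule with $A=\falsesent$. The
statement that the library proves $\falsesent$ is thus interdeducible
with its own negation.


\end{document}
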